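\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\shuff}{shuff}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\psgn}{psgn}
\DeclareMathOperator{\rsgn}{rsgn}
\DeclareMathOperator{\csgn}{csgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[The Saneblidze--Umble diagonal is a chain map]{A Short Proof that the Saneblidze--Umble Diagonal is a Chain Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Saneblidze--Umble diagonal $\Delta_P$ on the permutahedra
satisfies a quadratic recursion, obtained by deleting the largest entry of a
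configuration matrix. The recursion exhibits a generating element for
$\Delta_P$ as a product of two twisted cycles; consequently $\Delta_P$ is a
chain map. The proof is self-contained and holds over the integers with the
original configuration signs.
\end{abstract}
\maketitle

\section{Introduction}

The Saneblidze--Umble diagonal is an explicit map
$\Delta_P:C_*(P_n)\to C_*(P_n)\otimes C_*(P_n)$ on the cellular chains of the
permutahedra, whose components are indexed by configuration matrices. The main
theorem of \cite{SU} asserts that $\Delta_P$ is a chain map. The diagonals on the
multiplihedra and associahedra constructed there, and the resulting tensor
product of $A_\infty$-algebras, rest on this fact. In this note we derive it
from one observation: the largest entry of a configuration matrix splits the
matrix into two independent smaller ones. In terms of a generating element
$X_n$ for $\Delta_P$, this reads
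\[
X_n=X_{n-1}+\theta_n\,(t_2+h_2X_{n-1})(t_1+h_1X_{n-1}),
\]
where $h_1$ and $h_2$ insert the letter $n$ in the first and second tensor
factor. The theorem is the equation $dX_n=X_n^2$, and it follows by induction
from the Leibniz rule.

The proof in \cite{SU} pairs off the cancelling components of the boundary of
$\Delta_P$ in seven cases; it does so modulo $2$ and leaves the signs of this
step to the reader. A second approach is geometric. Extending the method of
Masuda, Thomas, Tonks and Vallette \cite{MTTV}, Laplante-Anfossi \cite{LA}
constructed cellular diagonals on arbitrary polytopes. Delcroix-Oger,
Laplante-Anfossi, Pilaud and Stoeckl \cite{DLPS} then identified the components
of $\Delta_P$ with the facets of one such diagonal, by proving that four
descriptions are equivalent. To recover the integral formula in this way, one
must also compare orientations with the configuration signs. Our argument needs
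neither the case analysis nor the geometry, and it includes the signs.

Several ingredients are borrowed. The chains on the permutahedra form a cobar
construction (see \cite{Adams}, \cite{Milgram}, \cite{Markl}), and encoding a map
out of a cobar construction by a twisting cochain \cite{Brown} is a standard
device. Our insertion operator is the algebraic form of the subdivision of
$P_{n-1}\times[0,1]$ used in \cite[Section 2]{SU}. That letters shift
independently of one another also underlies the shift lattices of \cite{DLPS}.
The contribution here is the recursion and the proof it affords; no result of
these papers is assumed.

Section 2 fixes notation for the chains and introduces the insertion operator.
Section 3 recalls $\Delta_P$ and splits its components at the largest letter.
The theorem is proved in Section 4.

\section{The Permutahedra}

We work over $\mathbb Z$ and apply the Koszul sign rule to all tensor products
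of graded rings and maps. Let $\underline n=\{1,\dots,n\}$. Partitions are
ordered and have non-empty blocks. For disjoint finite sets $M,N$ of positive
integers, put
\[
\shuff(M;N)=(-1)^{\#\{(x,y)\in M\times N\,:\,x>y\}}.
\]

Let $T_n$ be the free graded ring with one generator $[U]$ of degree $\#U-1$ for
each non-empty $U\subseteq\underline n$, and let $T=\bigcup_{n\ge0}T_n$. We write
$U_1|\cdots|U_p$ for the product $[U_1]\cdots[U_p]$, and regard the unit $\one$
as the empty partition. Let $\partial$ be the derivation of degree $-1$ given by
Milgram's formula
\begin{equation}\label{boundary}
\partial[U]=\sum_{M|N}(-1)^{\#M}\shuff(M;N)\,M|N,
\end{equation}
summed over the partitions of $U$ into two blocks. The faces of $P_n$ are the
partitions of $\underline n$. Their span in $T_n$, with the differential
$\partial$, is the complex $C_*(P_n)$ of \cite{SU}. On $T\otimes T$ we use the
derivation $d=\partial\otimes\id+\id\otimes\partial$.

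\begin{definition}
Fix $n\ge1$ and set $t=[n]$. The \underline{insertion operator}
$h:T_{n-1}\to T_n$ is the derivation of degree $1$ with
\[
h[U]=(-1)^{\#U}[U\cup n].
\]
Put $h_1=h\otimes\id$, $h_2=\id\otimes h$, $t_1=t\otimes\one$ and
$t_2=\one\otimes t$.
\end{definition}

Thus $h_1$ and $h_2$ are derivations from $T_{n-1}\otimes T_{n-1}$ to
$T_n\otimes T_n$, and $t_1,t_2$ are cycles of degree $0$.

\begin{proposition}\label{homotopy}
For $w\in T_{n-1}\otimes T_{n-1}$ and $i=1,2$,
\[
dh_iw+h_idw=wt_i-t_iw.
\]
\end{proposition}

\begin{proof}
It suffices to show that $(\partial h+h\partial)w=wt-tw$ for $w\in T_{n-1}$.
Both sides are derivations of degree $0$, so we may take $w=[U]$. By
(\ref{boundary}),
\[
\partial h[U]=U|n-n|U-\sum_{M|N}\shuff(M;N)
\Big((M\cup n)|N-(-1)^{\#N}M|(N\cup n)\Big),
\]
and the sum on the right is $h\partial[U]$.
\end{proof}

\section{Complementary Pairs and the Diagonal}

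By a \emph{word on} $U$ we mean a listing $\sigma$ of the elements of $U$, each
occurring once. Cutting a non-empty word into maximal decreasing runs, or into
maximal increasing runs, gives partitions
\[
a_\sigma=A_1|\cdots|A_p\quad\text{and}\quad b_\sigma=B_q|\cdots|B_1,
\]
respectively. Each adjacent pair of letters is cut in exactly one of the two, so
$p+q=\#U+1$.

\begin{definition}\label{shifts}
Set $M_0=M_p=\varnothing$. For $1\le j<p$, choose
$M_j\subseteq A_j\cup M_{j-1}$ with all elements greater than $\max A_{j+1}$.
The partition $U_1|\cdots|U_p$ with $U_j=(A_j\cup M_{j-1})\setminus M_j$ is a
\underline{right shift} of $a_\sigma$.

Dually, set $N_0=N_q=\varnothing$. For $1\le i<q$, choose
$N_i\subseteq B_i\cup N_{i-1}$ with all elements greater than $\max B_{i+1}$.
The partition $V_q|\cdots|V_1$ with $V_i=(B_i\cup N_{i-1})\setminus N_i$ is a
\underline{left shift} of $b_\sigma$.

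Denote the sets of right and left shifts by $\cR(\sigma)$ and $\cL(\sigma)$. If
$u\in\cR(\sigma)$ and $v\in\cL(\sigma)$, then $u\otimes v$ is a
\underline{complementary pair} (CP) \underline{related to} $\sigma$.
\end{definition}

In other words, each letter moves independently, any number of blocks in the
given direction, but it may enter a block only if it exceeds all the original
letters of that block. No block is emptied, since $\min A_j<\max A_{j+1}$ and
$\min B_i<\max B_{i+1}$.

\begin{remark}
This is the definition of \cite{SU} in the language of partitions; compare
\cite[Section 2]{SU2}. The step matrix $E_\sigma$ has columns $A_1,\dots,A_p$ and
rows $B_1,\dots,B_q$, and $u$ and $v$ are the column and row faces of the
configuration matrix
\[
D_{N_{q-1}}\cdots D_{N_1}R_{M_{p-1}}\cdots R_{M_1}E_\sigma .
\]
The inequalities on $M_j$ and $N_i$ are those imposed in
\cite[Proposition 2 and proof of Lemma 2]{SU}. They are part of the definition:
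unrestricted moves of single entries would produce more than the four matrices
of \cite[Example 2]{SU}.

The matrix format imposes no further constraint. Indeed, let $x<y$. If $x$
precedes $y$ in $\sigma$, then $x$ cannot reach the original column of $y$, so it
stays strictly to the left of $y$. Otherwise $x$ stays strictly above $y$, for
the same reason. Hence entries never collide, and rows and columns remain
increasing.
\end{remark}

For the empty word put $a_\varnothing=\one$ and
$\cR(\varnothing)=\cL(\varnothing)=\{\one\}$. Given a set $\mathcal X$ of
partitions of a non-empty subset of $\underline{n-1}$, let $\mathcal X^+$ consist
of all partitions obtained by adding $n$ to one block of a member of
$\mathcal X$. Put $\{\one\}^+=\{[n]\}$.

\begin{proposition}\label{split}
Write a word with largest letter $n$ as $\sigma=\alpha\,n\,\beta$, where $\alpha$
and $\beta$ may be empty. Then concatenation gives bijections
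\[
\cR(\alpha)\times\cR(\beta)^+\to\cR(\sigma)\quad\text{and}\quad
\cL(\alpha)^+\times\cL(\beta)\to\cL(\sigma).
\]
Moreover, a CP is related to only one word.
\end{proposition}

\begin{proof}
The decreasing runs of $\sigma$ are those of $\alpha$ followed by those of
$\beta$, with $n$ prefixed to the first run of $\beta$ (or standing alone if
$\beta$ is empty). No letter can enter the run containing $n$. So the letters of
$\alpha$ and $\beta$ have exactly the moves they have in $\alpha$ and $\beta$,
while $n$ can stay or move to any later block. This gives the first bijection,
and the second is its mirror image.

Given a CP $u\otimes v$ related to $\sigma$, join two letters when they share a
block of $u$ or of $v$. By the bijections and induction, this graph is
connected, and deleting $n$ leaves one component for each non-empty word among
$\alpha,\beta$. The letters of $\alpha$ form the component that meets the block of
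$n$ in $v$, if there is one. Thus $u\otimes v$ determines the letters of $\alpha$
and of $\beta$. It restricts on them to CP's related to $\alpha$ and $\beta$,
which determine these words by induction.
\end{proof}

\begin{example}
For $\sigma=41523$ we have $\alpha=41$ and $\beta=23$. Here
$\cR(\alpha)=\{14\}$, $\cR(\beta)=\{2|3\}$, $\cL(\alpha)=\{4|1\}$ and
$\cL(\beta)=\{23\}$, so that
\[
\cR(\sigma)=\{14|25|3,\ 14|2|35\}\quad\text{and}\quad
\cL(\sigma)=\{4|15|23,\ 45|1|23\}.
\]
\end{example}

Next we recall the signs of \cite{SU}. For a partition $u=U_1|\cdots|U_p$, let
$\psgn(u)$ be the sign of the word that lists $U_1,\dots,U_p$ in turn, each in
increasing order. Put
\begin{align*}
\epsilon(u)&=\sum_{j=1}^{p-1}\#(U_1\cup\cdots\cup U_j), &
\sgn_1(u)&=(-1)^{\epsilon(u)}\psgn(u),\\
\rsgn(u)&=\prod_{j=1}^p(-1)^{\binom{\#U_j}{2}}, &
\sgn_2(u)&=(-1)^{\binom{p-1}{2}}\sgn_1(u).
\end{align*}

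\begin{definition}\label{diagonal}
The \underline{configuration sign} of a CP $u\otimes v$ related to $\sigma$, where
$v$ has $q$ blocks, is
\[
\csgn(u\otimes v)=(-1)^{\binom q2}\rsgn(a_\sigma)\sgn_1(v)\sgn_2(a_\sigma)\sgn_2(u).
\]
The \underline{Saneblidze--Umble diagonal} is the ring map
$\Delta_P:T\to T\otimes T$ given by
\[
\Delta_P[U]=\sum\csgn(u\otimes v)\,u\otimes v,
\]
summed over all CP's of partitions of $U$.
\end{definition}

Multiplicativity of $\Delta_P$ is the comultiplicative extension to proper faces
used in \cite{SU}. The map has degree $0$, since $\deg u=q-1$ and $\deg v=p-1$.

It is convenient to absorb most of the sign into the faces. Write
$\langle u\rangle=\sgn_1(u)\,u$ and set
\[
R_\sigma=\sum_{u\in\cR(\sigma)}\langle u\rangle,\qquad
L_\sigma=\sum_{v\in\cL(\sigma)}\langle v\rangle,\qquad
\kappa(\sigma)=(-1)^{\binom q2+\epsilon(a_\sigma)}\sgn(\sigma),
\]
with $R_\varnothing=L_\varnothing=\one$ and $\kappa(\varnothing)=1$. The
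partitions $u$ and $a_\sigma$ have equally many blocks, and
$\rsgn(a_\sigma)\psgn(a_\sigma)=\sgn(\sigma)$. Hence
$\csgn(u\otimes v)=\kappa(\sigma)\sgn_1(u)\sgn_1(v)$. As each CP is related to only
one word,
\begin{equation}\label{words}
\Delta_P[U]=\sum_{\sigma\text{ a word on }U}D_\sigma,\qquad\text{where}\quad
D_\sigma=\kappa(\sigma)\,R_\sigma\otimes L_\sigma .
\end{equation}

\begin{proposition}\label{rules}
Let $u$ and $u'$ be partitions of disjoint sets $I$ and $J$ with $p$ and $p'$
blocks, respectively.
\begin{enumerate}
\item $\langle u|u'\rangle=(-1)^{p'\#I}\shuff(I;J)\,\langle u\rangle\langle u'\rangle$.
\item If $\varnothing\neq I\subseteq\underline{n-1}$, then
$h\langle u\rangle=(-1)^{\deg u+1}\sum_{j=1}^p\langle u^j\rangle$, where $u^j$ is
$u$ with $n$ added to its $j^{th}$ block.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we have $\epsilon(u|u')=\epsilon(u)+\epsilon(u')+p'\#I$ and
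$\psgn(u|u')=\shuff(I;J)\psgn(u)\psgn(u')$. For (2), let $u=U_1|\cdots|U_p$. The
coefficient of $u^j$ in $hu$ is $(-1)^{\#U_1+\cdots+\#U_j-(j-1)}$, whereas
\[
\sgn_1(u^j)=(-1)^{(p-j)+\#U_{j+1}+\cdots+\#U_p}\sgn_1(u).
\]
The two exponents add up to $\#I+p+1\equiv\deg u+1\pmod 2$.
\end{proof}

\section{The Coderivation Property}

The following is \cite[Theorem 1]{SU}. It is the conjunction of the two lemmas
that follow it.

\begin{theorem}\label{main}
For every $n\ge1$, the identity
\[
(\partial\otimes\id+\id\otimes\partial)\,\Delta_P=\Delta_P\,\partial
\]
holds on $C_*(P_n)$. That is, $\partial$ is a $\Delta_P$-coderivation.
\end{theorem}

\begin{corollary}
With coefficients in any commutative ring, $(C_*(P_n),\Delta_P,\partial)$ is a
(not necessarily coassociative) DG coalgebra.
\end{corollary}

For $I\subseteq\underline{n-1}$ and $i=1,2$, put $H_i(I)=h_i\Delta_P[I]$ if
$I\ne\varnothing$, and $H_i(\varnothing)=t_i$.

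\begin{lemma}\label{recursion}
For every $n\ge1$ and $S\subseteq\underline{n-1}$,
\begin{equation}\label{rec}
\Delta_P[S\cup n]=(-1)^{\#S}\sum_{I\sqcup J=S}\shuff(I;J)\,H_2(I)\,H_1(J),
\end{equation}
where $I$ and $J$ may be empty.
\end{lemma}

\begin{proof}
Let $\sigma=\alpha\,n\,\beta$, where $\alpha$ is a word on $I$ and $\beta$ is a word
on $J$. Put $k=\#I$, $l=\#J$ and $s=\shuff(I;J)$. Let $p$ be the number of
decreasing runs of $\alpha$, let $q'$ be the number of increasing runs of $\beta$,
and define $q$ and $p'$ by
\[
p+q=k+1,\qquad p'+q'=l+1.
\]
Let $L_\alpha^+$ and $R_\beta^+$ be the sums of $\langle w\rangle$ over
$w\in\cL(\alpha)^+$ and $w\in\cR(\beta)^+$, respectively. The terms of
$L_\alpha^+$ have $q$ blocks and degree $p$, and those of $R_\beta^+$ have $p'$
blocks and degree $q'$. This is so even when $\alpha$ or $\beta$ is empty.

By Propositions \ref{split} and \ref{rules}(1),
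\[
R_\sigma=(-1)^{kp'}s\,R_\alpha R_\beta^+,\qquad
L_\sigma=(-1)^{(k+1)q'+l}s\,L_\alpha^+L_\beta .
\]
The word $\sigma$ has $q+q'$ increasing runs, and
\[
\epsilon(a_\sigma)=\epsilon(a_\alpha)+\epsilon(a_\beta)+kp'+p'-1,\qquad
\sgn(\sigma)=(-1)^ls\,\sgn(\alpha)\sgn(\beta).
\]
Since $\binom{q+q'}2=\binom q2+\binom{q'}2+qq'$ and $p'-1+l\equiv q'\pmod2$, we get
\[
\kappa(\sigma)=(-1)^{qq'+kp'+q'}s\,\kappa(\alpha)\kappa(\beta).
\]
Multiply these expressions for $\kappa(\sigma)$, $R_\sigma$ and $L_\sigma$, and use
$q+k\equiv p+1\pmod 2$:
\begin{align*}
D_\sigma&=(-1)^{pq'+q'+l}s\,\kappa(\alpha)\kappa(\beta)\,
R_\alpha R_\beta^+\otimes L_\alpha^+L_\beta\\
&=(-1)^{k+l}s\,
\Big((-1)^k\kappa(\alpha)\,R_\alpha\otimes L_\alpha^+\Big)
\Big((-1)^{q'}\kappa(\beta)\,R_\beta^+\otimes L_\beta\Big).
\end{align*}
If $\alpha$ is empty, the first factor in parentheses is $t_2$. Otherwise it is
$h_2D_\alpha$ by Proposition \ref{rules}(2), since
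$\deg R_\alpha+\deg L_\alpha+1=k$. Likewise, the second factor is $t_1$ if $\beta$
is empty, and otherwise it is $h_1D_\beta$, since $\deg R_\beta+1=q'$. Summing
over $\sigma$ and applying (\ref{words}) gives (\ref{rec}).
\end{proof}

\begin{example}
The case $n=2$ gives $\Delta_P[12]=1|2\otimes12+12\otimes2|1$. For $n=3$, the
summands $I=\varnothing,\{1\},\{2\},\{1,2\}$ of (\ref{rec}) are the four lines of
\begin{align*}
\Delta_P[123]={}&123\otimes3|2|1-13|2\otimes3|12-1|23\otimes3|12\\
&-1|23\otimes13|2\\
&+2|13\otimes23|1\\
&+1|2|3\otimes123+12|3\otimes23|1+12|3\otimes2|13,
\end{align*}
in agreement with \cite[Example 3]{SU}.
\end{example}

\begin{lemma}\label{twisting}
The recursion (\ref{rec}) implies that $d\Delta_P=\Delta_P\partial$ on $T$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the exterior ring on generators $\theta_1,\theta_2,\dots$ of
degree $-1$. Let $\theta_U$ be the product of the $\theta_j$, $j\in U$, in
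decreasing order. Then
\[
\theta_N\theta_M=\shuff(M;N)\,\theta_{M\cup N}
\]
if $M$ and $N$ are disjoint, and the product vanishes otherwise. We work in the
graded ring $\Lambda\otimes T\otimes T$. The derivations $d$ and $h_i$ are extended
so that they anticommute with each $\theta_j$, and Proposition \ref{homotopy}
remains valid. Consider the element
\[
X_n=\sum_{\varnothing\ne U\subseteq\underline n}\theta_U\,\Delta_P[U]
\]
of degree $-1$. Since $\theta_M\Delta_P[M]$ is odd, moving $\theta_N$ past it costs
$(-1)^{\#N}$. So by (\ref{boundary}),
\[
X_n^2=\sum_U(-1)^{\#U}\theta_U\,\Delta_P\partial[U],\qquad\text{while}\qquad
dX_n=\sum_U(-1)^{\#U}\theta_U\,d\Delta_P[U].
\]
As $\Delta_P$ is a ring map and $\partial,d$ are derivations, it suffices to prove
that $dX_n=X_n^2$ for all $n$.

This is clear for $X_0=0$. Let $n\ge1$, write $X=X_{n-1}$, and assume that
$dX=X^2$. Put
\[
Y_i=t_i+h_iX=\sum_{I\subseteq\underline{n-1}}(-1)^{\#I}\theta_I\,H_i(I)
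\qquad\text{and}\qquad Y=Y_2Y_1 .
\]
Each summand $\theta_IH_i(I)$ has degree $0$ and so commutes with $\Lambda$. Hence
(\ref{rec}) says that $Y=\sum_{S\subseteq\underline{n-1}}\theta_S\,\Delta_P[S\cup n]$,
that is,
\[
X_n=X+\theta_nY.
\]
By Proposition \ref{homotopy} and the induction hypothesis,
\begin{align*}
dY_i&=Xt_i-t_iX-h_i(X^2)\\
&=Xt_i-t_iX-(h_iX)X+X(h_iX)=XY_i-Y_iX.
\end{align*}
Thus $Y_1$ and $Y_2$ are cycles of degree $0$ for the differential twisted by
$X$, and so is their product:
\[
dY=(XY_2-Y_2X)Y_1+Y_2(XY_1-Y_1X)=XY-YX.
\]
Finally, $\theta_n$ anticommutes with $X$ and $(\theta_nY)^2=0$, so
\[
dX_n=X^2-\theta_n(XY-YX)=(X+\theta_nY)^2=X_n^2 .
\]
This completes the induction, and with it the proof of Theorem \ref{main}.
\end{proof}

\end{document}
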